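# MAXIMUM PRINCIPLE AND ASYMPTOTICS FOR SIGNED RANDOM WALKS IN GENERAL DOMAINS

Claude

*Autonomous unpublished manuscript*

*Abstract.* We consider lattice walks whose steps carry real weights of both signs, or equivalently explicit difference schemes which are not monotone. We prove that a dissipative scheme satisfies the maximum principle, up to a constant, in all space-time domains if and only if it is parabolic in the sense of John. This condition is also equivalent to a Gaussian bound uniform in the domain. We deduce the exact asymptotics of the killed kernel in general cones, extending the theorem of Denisov and Wachtel to signed weights.

*Keywords:* convolution powers, maximum norm stability, walks in cones, discrete harmonic functions.

*AMS classification:* 60G50, 65M12, 39A14

**I. Introduction and main results.**

Convolution powers of functions which change sign have been studied for a long time, since they govern difference schemes of high order. John [J.] proved that parabolic schemes on the whole line are stable in the maximum norm, see also [A.], [W.], [T.]. Gaussian bounds and local limit theorems on the whole lattice are given in [D.SC.], [R.SC.], [A.R.V.].

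Much less is known in the presence of a boundary. Maximum norm stability was obtained for intervals and half spaces in [V.], [O.1], [O.2], see also [C.F.] for transport schemes. For finite elements, a maximum principle with a constant holds in polygons and convex polyhedra (see [S.], [B.L.L.]). To our knowledge it has remained open whether John's theorem holds for the Dirichlet problem in a general domain. We show that it holds in every domain, even one which moves in time, with a constant independent of the domain.

We then solve a second problem. The asymptotics of a random walk killed outside a cone was found in [D.W.1] by martingale and coupling arguments, which need non negative weights. We obtain it for weights of both signs. Negative weights also occur in enumeration, see for example [A.BM.].

Let $\phi:\mathbf Z^d\to\mathbf R$ have finite support and put $\hat\phi(\xi)=\sum_a\phi(a)e^{ia\cdot\xi}$. We always assume that $\phi$ is normalized and dissipative, that is

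$$\sum_a\phi(a)=1,\qquad |\hat\phi(\xi)|<1\quad\text{for }\xi\in[-\pi,\pi]^d\setminus\{0\}.\tag{1}$$

The transition operator, the drift and the covariance are

$$Pf(x)=\sum_a\phi(a)f(x+a),\qquad b=\sum_a\phi(a)\,a,\qquad A=\sum_a\phi(a)(a-b)(a-b)^T .$$

Since $|\hat\phi(\xi)|^2=1-\xi\cdot A\xi+O(|\xi|^4)$, the matrix $A$ is non negative. It is positive definite exactly when John's condition holds, namely for some $c>0$

$$|\hat\phi(\xi)|\le 1-c|\xi|^2\quad\text{on }[-\pi,\pi]^d.\tag{2}$$

A space-time domain is an arbitrary sequence $(\Omega_n)_{n\ge0}$ of subsets of $\mathbf Z^d$. A solution in this domain is a sequence of functions $u_n:\mathbf Z^d\to\mathbf R$ such that

$$u_n(x)=Pu_{n-1}(x)\qquad\text{for } n\ge1,\ x\in\Omega_n .$$

The values of $u_n$ outside $\Omega_n$ are the boundary data. We write $p_n(x,y)$ for the kernel of the operator $\mathbf 1_{\Omega_n}P\,\mathbf 1_{\Omega_{n-1}}\cdots P\,\mathbf 1_{\Omega_0}$. When all the $\Omega_n$ equal $\Omega$, this is the total weight of the walks of length $n$ from $x$ to $y$ which stay in $\Omega$.

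**Theorem 1.** *Under assumption (1) the following properties are equivalent, the constants $C$ and $c$ being positive and depending only on $\phi$.*

*(i) The matrix $A$ is positive definite.*

*(ii) Every solution in every space-time domain satisfies*

$$\|u_n\|_\infty\le C\max\Big(\|u_0\|_\infty,\ \sup_{1\le j\le n}\ \sup_{x\notin\Omega_j}|u_j(x)|\Big).\tag{3}$$

*(iii) In every space-time domain, for all $n\ge1$,*

$$|p_n(x,y)|\le C\,n^{-d/2}\,e^{-c|y-x-nb|^2/n}.\tag{4}$$

*(iv) In every space-time domain, $\sum_y|p_n(x,y)|\le C$ for all $n$ and $x$.*

An example is $P=I+\tau L$, where $L$ is the usual fourth order approximation of the Laplacian and $0<\tau<3/(8d)$. On the other hand, a transport scheme of order at least two has $A=0$. It is therefore not uniformly stable over moving domains, even when it is stable on the whole lattice. This can be compared with Godunov's barrier for monotone schemes [G.]. We do not claim that (i) is necessary if only fixed domains are considered.

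Theorem 1 also applies to elliptic equations. Let $L$ be a real convolution operator of finite range, with $L1=0$, whose symbol has real part at most $-c|\xi|^2$ on $[-\pi,\pi]^d$. If $\Omega$ is any finite set and $Lu=0$ on $\Omega$, then

$$\max_{\Omega}|u|\le C\sup_{\Omega^c}|u|$$

with $C$ depending only on $L$. Indeed, $I+\tau L$ satisfies (2) for small $\tau$. By (4), the solution with boundary data $u$ and initial condition $u\mathbf 1_{\Omega^c}$ converges to $u$, and we can apply (3).

The maximum principle extends to the schemes with variable coefficients of John's theory, when the coefficients are smooth.

**Theorem 2.** *Let $\Phi_a(t,x,h)$, with $a$ in a finite subset of $\mathbf Z^d$, be real functions on $[0,1]\times\mathbf R^d\times[0,1]$, bounded together with all their derivatives. Assume that, uniformly in $(t,x)$, we have $\sum_a\Phi_a=1+O(h^2)$ and $\sum_aa\,\Phi_a=O(h)$, and that $a\mapsto\Phi_a(t,x,0)$ satisfies (2). Then the solutions of*

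$$u_n(x)=\sum_a\Phi_a(h^2n,hx,h)\,u_{n-1}(x+a),\qquad x\in\Omega_n,$$

*satisfy (3) for $n\le h^{-2}$, with $C$ independent of $h\in(0,1]$ and of the space-time domain.*

We turn to cones, and assume that $d\ge2$, that $b=0$ and that $A$ is positive definite. Whenever cones are discussed, lengths, spheres and Laplacians refer to the scalar product $x\cdot A^{-1}y$. Let $K$ be the open cone generated by a non empty connected open subset $\Sigma$ of the unit sphere. Our only regularity assumption is the following exterior corkscrew condition.

(E) *There is $c_0>0$ such that for all $z\in\partial K$ and $r>0$, the set $B(z,r)\setminus K$ contains a ball of radius $c_0r$.*

This holds for every proper cone with Lipschitz section. Let $0<\lambda_1<\lambda_2\le\cdots$ be the Dirichlet eigenvalues of $\Sigma$, with orthonormal eigenfunctions $m_j$ and $m_1>0$. We set

$$\nu_j=\sqrt{\lambda_j+(d/2-1)^2},\qquad \alpha=\nu_1+1-d/2,\qquad v(x)=|x|^\alpha m_1(x/|x|),$$

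with $v=0$ outside $K$, and

$$\kappa=\frac{(\det A)^{-1/2}}{2^{\nu_1}\Gamma(\nu_1+1)},\qquad \kappa'=\kappa\int_K v(y)e^{-|y|^2/2}dy .$$

We take $\Omega_n=K\cap\mathbf Z^d$, and denote by $P^*$ the operator with reversed weights $\phi(-a)$.

**Theorem 3.** *Under these assumptions there are constants $C,\delta>0$ and functions $V,V^*$ on $\mathbf Z^d$ which vanish outside $K$, satisfy $PV=V$ and $P^*V^*=V^*$ in $K$, and obey*

$$|V(x)-v(x)|+|V^*(x)-v(x)|\le C(1+|x|)^{\alpha-\delta},$$

*such that the following holds. For $x,y\in K\cap\mathbf Z^d$ and $n\ge(1+|x|+|y|)^2$,*

$$\big|n^{\alpha+d/2}p_n(x,y)-\kappa V(x)V^*(y)\big|\le C(1+|x|)^\alpha(1+|y|)^\alpha\Big(\frac{1+|x|+|y|}{\sqrt n}\Big)^{\delta},\tag{5}$$

*and for all $n\ge1$,*

$$\Big|n^{\alpha/2}\sum_yp_n(x,y)-\kappa'V(x)\Big|\le C(1+|x|)^{\alpha+\delta}n^{-\delta/2}.\tag{6}$$

*Moreover, any function $W$ which vanishes outside $K$, satisfies $PW=W$ in $K$ and is $O(|x|^\alpha)$ is a multiple of $V$.*

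The functions $V$ and $V^*$ are positive far from the origin in every closed subcone, so these are the true orders of magnitude. In the quarter plane, $\alpha=\pi/\arccos\big(-A_{12}/\sqrt{A_{11}A_{22}}\big)$. For non negative weights, the papers [D.W.1], [D.W.2], [D.W.3] allow unbounded steps, which we do not. They require the cone to be convex, or starlike with additional regularity.

The proofs rest on an averaged form of Jensen's inequality which remains true without positivity. It is related to the sharp Gårding inequality of [L.N.] and to the weighted positivity method of [M.]. We also use the exponential weights of Davies [D.]. In cones we use the device of [C.M.SM.], where a killed kernel is split into three time intervals and bounded by the product of two masses, these masses being estimated by induction on the time scale.

Section II contains the proofs of Theorems 1 and 2, and section III that of Theorem 3. The estimates on Brownian motion used in section III are collected in the appendix.

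## II. Maximum principle and Gaussian bound.

We assume (i) until the end of Lemma 6. Constants $C,c$ depend only on $\phi$, while $C_\epsilon$ may also depend on a parameter $\epsilon$. For lattice functions, $\nabla f$ is the vector of forward differences $\nabla_if$. The inequality $(Pf)^2\le P(f^2)$ is false for signed weights, and we begin with a substitute.

**Lemma 4.** *There are $\epsilon_0,c>0$ with the following property. If $w>0$ satisfies $|\log w(x)-\log w(y)|\le\epsilon_0|x-y|$ on $\mathbf Z^d$, and if $\sum wf^2<\infty$, then*

$$\sum w\,(Pf)^2+c\sum w\,|\nabla f|^2\le\sum w\,P(f^2).$$

**Proof.** For each $a$ in the support of $\phi$, fix a nearest neighbour path from $0$ to $a$. For a vector field $F$ on $\mathbf Z^d$, let $T_aF(x)$ be the oriented sum of $F$ along this path translated by $x$. Thus $T_a\nabla f(x)=f(x+a)-f(x)$. For $\Lambda>0$ we define

$$\mathcal Q(F)=\sum_a\phi(a)(T_aF)^2-\Big(\sum_a\phi(a)T_aF\Big)^2+\Lambda\sum_{i<j}(\nabla_iF_j-\nabla_jF_i)^2 .$$

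The last sum vanishes on gradients and $\sum\phi=1$. Hence $\mathcal Q(\nabla f)=P(f^2)-(Pf)^2$.

Let $t_a(\xi)\in\mathbf C^d$ be the symbol of $T_a$, and let $e(\xi)=(e^{i\xi_j}-1)_{j\le d}$. We have $t_a(0)=a$ and $t_a(\xi)\cdot e(\xi)=e^{ia\cdot\xi}-1$. The symbol of the quadratic form $\sum_x\mathcal Q(F)(x)$ is the Hermitian form

$$\zeta\mapsto\sum_a\phi(a)|t_a\cdot\zeta|^2-\Big|\sum_a\phi(a)\,t_a\cdot\zeta\Big|^2+\Lambda\,|e(\xi)\wedge\zeta|^2 .$$

On the compact set $\xi\in[-\pi,\pi]^d$, $|\zeta|=1$, the last term vanishes only in two cases.

- If $\xi=0$, the first two terms add up to $\bar\zeta\cdot A\zeta>0$.
- If $\xi\ne0$ and $\zeta=\lambda e(\xi)$, they add up to $|\lambda|^2(1-|\hat\phi(\xi)|^2)>0$.

By compactness the symbol is uniformly positive when $\Lambda$ is large. Plancherel's theorem then gives

$$\sum\mathcal Q(F)\ge2c\sum|F|^2\qquad\text{for all }F\in\ell^2.\tag{7}$$

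Now $\mathcal Q(F)(x)$ is a fixed quadratic form in the values $F(y)$ with $|y-x|\le C$. Therefore

$$\big|w(x)\mathcal Q(F)(x)-\mathcal Q(\sqrt w\,F)(x)\big|\le C\epsilon_0\sum_{|y-x|\le C}w(y)|F(y)|^2 .$$

We take $F=\nabla f$, sum over $x$, apply (7) to $\sqrt w\,F$ and choose $\epsilon_0$ small. QED

We apply this Lemma to local averages of $u_n^2$. For a small $\epsilon>0$, to be chosen in terms of $\phi$ only, let $\omega(z)=\prod_i(\cosh\epsilon z_i)^{-1}$. Given bounded functions $u_n$, we define for $x\in\mathbf R^d$

$$U_n(x)=\sum_y\omega(x-nb-y)\,u_n(y)^2 .$$

The corresponding properties of $\omega$ imply

$$u_n(x)^2\le U_n(x+nb),\qquad |\nabla^jU_n|\le C\epsilon^jU_n\quad(j\le3).\tag{8}$$

On functions on $\mathbf R^d$ we consider the centered operator $\bar PW(x)=\sum_a\phi(a)W(x+a-b)$. Let $G$ be the convolution with the centered Gaussian law of covariance $A$, and let $R=\bar P-G$. The moments of $R$ vanish up to order two. By Taylor's formula,

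$$|RW(x)|\le\int|\nabla^3W(x+z)|\,\mu(dz)$$

for a finite measure $\mu$ having all exponential moments.

Write $\|W\|_{r,\theta}=\|e^{\theta\cdot x}W\|_{L^r}$. Since $G$ and $R$ commute, the three derivatives in $G^jRU_n$ can be put either on $U_n$ or on the Gaussian. For $|\theta|\le1$ and $j|\theta|^2\le1$ this gives

$$\|G^jRU_n\|_{\infty,\theta}\le C\min(\epsilon^3,j^{-3/2})\,\|U_n\|_{\infty,\theta}.\tag{9}$$

If moreover $j\ge1$, we also have

$$\|G^jW\|_{\infty,\theta}\le Cj^{-d/2}\|W\|_{1,\theta},\qquad \|G^jRW\|_{\infty,\theta}\le Cj^{-(d+3)/2}\|W\|_{1,\theta}.\tag{10}$$

We will use several times that $\sum_{j\ge0}\min(\epsilon^3,j^{-3/2})\le C\epsilon$.

**Lemma 5.** *Property (i) implies (ii).*

**Proof.** Fix $N$, and suppose that the initial and boundary data up to time $N$ are bounded by one. By induction, each $u_n$ with $n\le N$ is bounded. We first show that

$$U_n(x)\le\max\big(\Gamma,\ \bar PU_{n-1}(x)\big)\qquad(1\le n\le N),\tag{11}$$

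where $\Gamma$ depends only on $\phi$ and $\epsilon$. We fix $x$ and $n$ and put

$$w(y)=\omega(x-nb-y),\qquad f=u_{n-1},\qquad D=\sum w|\nabla f|^2,\qquad B=\mathbf Z^d\setminus\Omega_n .$$

Lemma 4 gives

$$U_n(x)\le\sum w(Pf)^2+\sum_Bw\big(1-(Pf)^2\big)\le\bar PU_{n-1}(x)-cD+\sum_Bw\big(1-(Pf)^2\big).$$

Thus $U_n(x)\le\bar PU_{n-1}(x)$, unless

$$\sum_Bw>cD+\sum_Bw(Pf)^2.\tag{12}$$

Assume (12). Let $y_0$ be a lattice point nearest to $x-nb$, and let $\lambda=f(y_0)$. In dimension one, Young's convolution inequality gives

$$\sum_je^{-\epsilon|j|}(g(j)-g(0))^2\le C_\epsilon\sum_je^{-\epsilon|j|}(g(j+1)-g(j))^2 .$$

The weight $w$ is comparable to a product of such exponentials centered at $y_0$. Moving from $y_0$ one coordinate at a time, we get $\sum w(f-\lambda)^2\le C_\epsilon D$. Since $P$ fixes constants and is bounded on $\ell^2(w)$, we also get $\sum w(Pf-\lambda)^2\le C_\epsilon D$. Therefore, by (12),

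$$\lambda^2\sum_Bw\le2\sum_Bw(Pf)^2+C_\epsilon D\le C_\epsilon\sum_Bw ,$$

and $\lambda^2\le C_\epsilon$. Moreover (12) implies $D\le c^{-1}\sum w\le C_\epsilon$. It follows that $\sum wf^2\le C_\epsilon$, and then

$$U_n(x)\le C\sum wf^2+\sum w\le C_\epsilon .$$

This proves (11). We may assume that $U_0\le\Gamma$ as well.

We now correct $U_n$ so as to replace $\bar P$ by the positive operator $G$. Let $M=\max_{n\le N}\|U_n\|_\infty$ and

$$E_n=\sum_{j=0}^{n-1}G^jRU_{n-1-j},$$

so that $E_0=0$ and $E_n=GE_{n-1}+RU_{n-1}$. By (9) with $\theta=0$, we have $\|E_n\|_\infty\le C\epsilon M\le M/4$ if $\epsilon$ is small. According to (11), at each point we have either

$$U_n-E_n\le\Gamma+M/4\qquad\text{or}\qquad U_n-E_n\le G(U_{n-1}-E_{n-1}).$$

By induction, $U_n-E_n\le\Gamma+M/4$ everywhere. Hence $M\le\Gamma+M/2$, and (8) gives $u_n^2\le2\Gamma$. QED

**Lemma 6.** *Property (i) implies (iii).*

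**Proof.** Consider a solution with zero boundary data and $u_0$ of finite support. Then $u_n^2\le(Pu_{n-1})^2$, and Lemma 4 gives $U_n\le\bar PU_{n-1}$ everywhere. Let $|\theta|\le\epsilon/2$, so that all the norms below are finite. Integrating against $e^{\theta\cdot x}$ and using $\sum_a\phi(a)e^{-\theta\cdot(a-b)}\le1+C|\theta|^2$, we obtain

$$\|U_n\|_{1,\theta}\le e^{Cn|\theta|^2}\|U_0\|_{1,\theta}.\tag{13}$$

Since $G$ is positive, we also have

$$U_n\le G^nU_0+\sum_{j=0}^{n-1}G^jRU_{n-1-j}.$$

Suppose that $N|\theta|^2\le1$, and let $M=\max_{n\le N}(1+n)^{d/2}\|U_n\|_{\infty,\theta}$. We estimate the terms with $j<n/2$ by (9), and all the others by (10) and (13). As $\log U_0$ is Lipschitz, we have $\|U_0\|_{\infty,\theta}\le C\|U_0\|_{1,\theta}$. The result is

$$M\le C\|U_0\|_{1,\theta}+C\epsilon M ,$$

and the last term is absorbed when $\epsilon$ is small.

For arbitrary $n\ge1$, we use this bound on the last $N=\min(n,\lfloor|\theta|^{-2}\rfloor)$ steps and (13) on the previous ones. Since $n/N\le1+2n|\theta|^2$, we get

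$$\|U_n\|_{\infty,\theta}\le Cn^{-d/2}e^{Cn|\theta|^2}\|U_0\|_{1,\theta}.$$

From now on $\epsilon$ is fixed. By (8),

$$e^{\theta\cdot(x+nb)}u_n(x)^2\le Cn^{-d/2}e^{Cn|\theta|^2}\sum_ye^{\theta\cdot y}u_0(y)^2 .$$

By duality this means that

$$\sum_ye^{-\theta\cdot(y-x-nb)}p_n(x,y)^2\le Cn^{-d/2}e^{Cn|\theta|^2}.$$

The transpose of $p_n$ is a kernel of the same type for the reversed weights, so the same bound holds for the sum over $x$. For $n\ge2$ we cut the time interval in two halves and apply the Cauchy–Schwarz inequality:

$$|p_n(x,y)|\le Cn^{-d/2}\exp\big(Cn|\theta|^2+\theta\cdot(y-x-nb)/2\big).$$

The kernel vanishes unless $|y-x-nb|\le Cn$. We can thus take $\theta=-c(y-x-nb)/n$ with $c$ small, which gives (4). The case $n=1$ is trivial. QED

We can now finish the proof of Theorem 1. Each of (ii) and (iii) implies (iv), so it remains to derive (i) from (iv). Let $\phi_n$ be the $n$-th convolution power of $\phi$. By (iv) it is bounded in $\ell^1$. We claim that for each $z\in\mathbf Z^d$,

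$$\|\phi_n(\cdot-z)-\phi_n\|_1\to0.\tag{14}$$

Let $\chi$ be a smooth cutoff equal to one near the origin. By scaling, the Fourier coefficients of $(e^{iz\cdot\xi}-1)\chi(\xi/r)$ have $\ell^1$ norm $O(r)$. For fixed $r$, the function $(1-\chi(\xi/r))\hat\phi(\xi)^n$ tends to zero with all its derivatives, by (1). The upper limit in (14) is therefore $O(r)$ for all small $r$, which proves the claim.

Let $S$ be the supremum of $|T1(x)|$ over all $x$ and all operators $T=\mathbf 1_{\Omega_m}P\cdots P\,\mathbf 1_{\Omega_0}$. By (iv) we have $1\le S<\infty$. Put $J_n=\{\phi_n>0\}$ and $\pi_n=\sum\phi_n^+$. By (14), $P^n\mathbf 1_{J_n}=\pi_n+o(1)$ on any finite set. Each $T$ has finite range, and $TP^n\mathbf 1_{J_n}$ is an operator of the same form. Hence

$$|T1(x)|\,\limsup_n\pi_n\le S .$$

Taking the supremum over $T$ and $x$, we get $\limsup\pi_n\le1$. Since $\sum\phi_n=1$, this means that $\sum\phi_n^-\to0$.

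Suppose that $\eta\cdot A\eta=0$ for some $\eta\ne0$. By (1) and analyticity,

$$e^{-itb\cdot\eta}\hat\phi(t\eta)=1+\zeta t^m+O(|t|^{m+1})$$

with $m\ge3$ and $\zeta\ne0$. Under the probability $\phi_n^+/\pi_n$, the characteristic function of $n^{-1/m}\eta\cdot(a-nb)$ then converges to $e^{\zeta t^m}$. By Lévy's theorem this limit is a characteristic function. But a characteristic function which is $1+o(t^2)$ is constant. This contradiction proves Theorem 1. QED

**Proof of Theorem 2.** We follow the proof of Lemma 5, with constants depending on $\Phi$. We may assume that $h$ is small in terms of $\epsilon$, in particular $h\le\epsilon^3$, since otherwise the number of steps is bounded. For $x\in\mathbf R^d$ put

$$\phi_{n,x}(a)=\Phi_a(h^2n,hx,0),\qquad P_nf(x)=\sum_a\phi_{n,x}(a)f(x+a).$$

These weights have sum one and zero drift, and they lie in a compact family satisfying (2). Thus (7) holds for each of them with the same $\Lambda$ and $c$.

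Take a partition of unity $\sum_i\chi_i^2=1$ of bounded overlap, the $\chi_i$ having supports of diameter $Ch^{-1/2}$ and Lipschitz constants $Ch^{1/2}$. Let $\mathcal Q_i$ be the form with coefficients frozen at a point of the support of $\chi_i$. For the form with variable coefficients, $\sum_x\mathcal Q(F)$ differs from $\sum_i\sum_x\mathcal Q_i(\chi_iF)$ by at most $Ch^{1/2}\sum|F|^2$. Hence (7), and with it Lemma 4, holds for $P_n$.

Two errors appear in the proof of (11), whose notation we keep. First, the true scheme applied to $f$ differs from $P_nf$ by at most $Ch\sqrt D+C_\epsilon h^2\|f\|_\infty$ in $\ell^2(w)$. Second,

$$\sum wP_n(f^2)-P_nU_{n-1}(x)=\sum_{y,a}w(y)\big(\phi_{n,y}(a)-\phi_{n,x}(a)\big)\big(f(y+a)^2-f(y)^2\big),$$

where $|\phi_{n,y}-\phi_{n,x}|\le Ch|x-y|$. Together they add to the bound on $U_n(x)$ at most

$$C_\epsilon\big(h\|f\|_\infty\sqrt D+h^2\|f\|_\infty^2\big)\le cD/2+C_\epsilon h^2M .$$

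Using (12) with $c/2$ in place of $c$, we obtain

$$U_n\le\max(\Gamma,P_nU_{n-1})+C_\epsilon h^2M.\tag{15}$$

Let $L_s=\frac12\sum_a\Phi_a(h^2s,hx,0)(a\cdot\nabla)^2$. Let $G_{t,s}$ be the Markov evolution operators of $\partial_t-L_t$, and put $R_j=P_j-G_{j,j-1}$. For $U=U_{j-1}$ we have

$$G_{j,j-1}U-U=\int_{j-1}^jG_{j,s}L_sU\,ds ,$$

and $\|\nabla L_sU\|_\infty+\|\partial_sL_sU\|_\infty\le C\epsilon^3M$ by (8). Thus $G_{j,j-1}U$ and $P_jU$ are both within $C\epsilon^3M$ of $U+L_jU$, and $\|R_jU\|_\infty\le C\epsilon^3M$.

Next fix $(n,x)$, and let $g_s(y)$ be the kernel of $G_{n,s}$ at $(x,y)$. It solves $-\partial_sg_s=L_s^*g_s$. The classical estimates for fundamental solutions with smooth coefficients (see [F.], chapter 9) give after rescaling

$$\|\partial_s^k\nabla^ig_s\|_1\le C_{i,k}(n-s)^{-k-i/2}\qquad(0\le s<n\le h^{-2}).$$

Let $j<n$. By Taylor's formula and $h\le(n-j)^{-1/2}$, both $P_j^*g_j$ and $g_{j-1}$ are within $C(n-j)^{-3/2}$ of $g_j+L_j^*g_j$ in $L^1$. Since $G_{n,j}R_jU(x)=\int(P_j^*g_j-g_{j-1})U$, we conclude that

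$$\|G_{n,j}R_jU_{j-1}\|_\infty\le C\min\big(\epsilon^3,(n-j)^{-3/2}\big)M .$$

Hence $E_n=\sum_{j=1}^nG_{n,j}R_jU_{j-1}$ is bounded by $M/4$ for small $\epsilon$. The induction of Lemma 5, applied to (15), gives $M\le\Gamma+M/2+C_\epsilon h^2NM$. This proves (3) for $N\le h^{-2}/(4C_\epsilon)$. We reach time $h^{-2}$ by repeating the estimate a bounded number of times. QED

## III. Asymptotics in cones.

We now prove Theorem 3. Constants may depend on $\phi$ and $K$.

We extend lattice functions to $\mathbf R^d$ by $f(x)=f([x])$, where $[x]$ is the vector of integer parts. Sums thus become integrals. We write $fp$ for the function $\int f(z)p(z,\cdot)dz$, and $\langle f,g\rangle=\int fg$.

Let $\rho(x)=\mathrm{dist}(x,K^c)$. For $\ell>0$ let $K_\ell=\{x:\mathrm{dist}(x,K)<\ell\}$, and let $K_0=K$. We denote by $q^\ell_t$ the transition density of Brownian motion with covariance $A$ killed outside $K_\ell$, extended by zero, and we put $q_t=q^0_t$. Finally, with $\sigma=\min(1,\nu_2-\nu_1)$, we set

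$$H_t(y)=\kappa\,t^{-\alpha-d/2}v(y)e^{-|y|^2/2t},\qquad \|f\|_{(t)}=\int|f(y)|\big(1+|y|/\sqrt t\big)^{\alpha+\sigma}dy .$$

The norms corresponding to comparable times are uniformly equivalent. The estimates (A1)–(A5) and the exponent $\beta$ are those of Lemma A in the appendix.

The maximum principle takes the place of a coupling with Brownian motion.

**Lemma 7.** *There is $\gamma>0$ such that for all $x,y\in\mathbf R^d$ and $n\ge1$,*

$$|p_n(x,y)-q_n(x,y)|\le Cn^{-d/2-\gamma}e^{-c|x-y|^2/n}.$$

**Proof.** Both kernels satisfy Gaussian bounds. Taking a geometric mean, we see that it is enough to prove the estimate for large $n$ and without the exponential factor. For a small $\eta\in(0,1/15)$ we put

$$r=n^{1/2-\eta},\qquad m=\lceil n^{1-3\eta}\rceil,\qquad \ell=n^{2/5}.$$

First let $y$ be a lattice point with $\rho(y)\ge r$. We consider the lattice functions $u_j=p_j(\cdot,y)-q^\ell_j(\cdot,y)$ for $m\le j\le n$, and estimate their boundary values, their defect in the scheme and their initial value.

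For $z\notin K$ and $s>0$, the geometric mean of (A1) and of the Gaussian bound gives

$$q_s^\ell(z,y)\le Cs^{-d/2}(\ell/\sqrt s)^{\beta/2}e^{-r^2/4s}\le Cr^{-d}(\ell/r)^{\beta/2}.\tag{16}$$

This bounds $u_j$ outside $K$. By the strong Markov property at the exit time from $K$, it also bounds $q^\ell_n(x,y)-q_n(x,y)$ for every $x$.

If $x\in K$, the function $q_t^\ell(\cdot,y)$ solves the heat equation in $B(x,\ell)$, and it is bounded by $Cm^{-d/2}$ for $t\ge m/2$. Since $\ell^2\le m/2$, the interior derivative estimates and Taylor's formula yield

$$|u_j(x)-Pu_{j-1}(x)|\le Cm^{-d/2}\ell^{-3}\qquad(m<j\le n).$$

To estimate $u_m$ we compare both kernels with the free ones. The functions $\phi_j(y-\cdot)-p_j(\cdot,y)$ form a solution in $K$ with zero initial value. By (4), its boundary data are $O(e^{-cn^\eta})$ for $j\le m$. By (3) the same bound holds everywhere. By the strong Markov property, $q^\ell_m(\cdot,y)$ differs from the free Gaussian density by $O(e^{-cn^\eta})$ too. Finally, on $[-\pi,\pi]^d$ we have

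$$\big|\hat\phi(\xi)^m-e^{-m\xi\cdot A\xi/2}\big|\le Cm|\xi|^3e^{-cm|\xi|^2},$$

so the two free kernels differ by $O(m^{-(d+1)/2})$ by Fourier inversion. Hence $\|u_m\|_\infty\le Cm^{-(d+1)/2}$.

From (3) and Duhamel's formula we conclude that for all $x\in\mathbf Z^d$,

$$|p_n(x,y)-q_n(x,y)|\le C\Big(m^{-(d+1)/2}+r^{-d}(\ell/r)^{\beta/2}+nm^{-d/2}\ell^{-3}\Big).$$

For $\eta=0$ the bracket would be $n^{-d/2}(n^{-1/2}+n^{-\beta/20}+n^{-1/5})$. We can therefore fix $\eta>0$ so that it is $O(n^{-d/2-\gamma})$ for some $\gamma>0$.

By (A2), after decreasing $\gamma$, this bound extends to real $x$ and $y$ with $\rho(y)\ge2r$. If $\mathrm{dist}(y,K)\ge2r$, both kernels vanish. Reversing the weights exchanges $x$ and $y$. The bound thus holds as soon as one of the two points is at distance at least $2r$ from $\partial K$.

For arbitrary $x$ and $y$ we write, with $n'=\lfloor n/2\rfloor$ and $n''=n-n'$,

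$$p_n-q_n=(p_{n'}-q_{n'})\,p_{n''}+q_{n'}\,(p_{n''}-q_{n''}).$$

The intermediate points at distance at least $2r$ from $\partial K$ contribute $O(n^{-d/2-\gamma})$. To treat the others, we tile space with cubes of side $\sqrt n$ and use (A3) with the Gaussian bounds. They contribute $O(n^{-d/2-\eta\beta})$. QED

We may assume that $\gamma<\sigma/2$, and we put $\delta=2\gamma$.

**Lemma 8.** *For each $x\in K\cap\mathbf Z^d$ there is a number $V(x)$, with $|V(x)-v(x)|\le C(1+|x|)^{\alpha-\delta}$, such that for $n\ge2\lceil(1+|x|)^2\rceil$*

$$\|p_n(x,\cdot)-V(x)H_n\|_{(n)}\le C\Big(\frac{1+|x|}{\sqrt n}\Big)^{\alpha+\delta}.\tag{17}$$

*With the $L^1$ norm on the left, this holds for all $n\ge1$.*

**Proof.** Lemma 7 implies

$$\|f(p_m-q_m)\|_{(m)}\le Cm^{-\gamma}\|f\|_{(m)}.\tag{18}$$

Let $m\le n/2$. Directly from the definitions,

$$|\langle f,v\rangle|\le Cm^{\alpha/2}\|f\|_{(m)},\qquad \|H_n\|_{(n)}\le Cn^{-\alpha/2},\qquad \|H_{n-m}-H_n\|_{(n)}\le Cmn^{-1-\alpha/2}.$$

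Integrating (A4) against $f$, we therefore obtain

$$\|fq_{n-m}-\langle f,v\rangle H_n\|_{(n)}\le C(m/n)^{(\alpha+\sigma)/2}\|f\|_{(m)},\tag{19}$$

and in particular

$$\|fq_{n-m}\|_{(n)}\le C(m/n)^{\alpha/2}\|f\|_{(m)}.\tag{20}$$

Let $f_n=p_n(x,\cdot)$, $n_0=\lceil(1+|x|)^2\rceil$ and $n_j=2^jn_0$. We define $e_0=f_{n_0}$, and $e_j=f_{n_{j-1}}(p_{n_{j-1}}-q_{n_{j-1}})$ for $j\ge1$. For $2n_k\le n<4n_k$ we have the telescoping identity

$$f_n=\sum_{j=0}^ke_j\,q_{n-n_j}+f_{n_k}(p_{n-n_k}-q_{n-n_k}).\tag{21}$$

Put $a_k=2^{k\alpha/2}\|f_{n_k}\|_{(n_k)}$. By (4) we have $a_0\le C$. Taking $n=n_{k+1}$ in (21) and using (18) and (20), we get

$$a_{k+1}\le C+C\sum_{j=0}^k2^{-j\gamma}a_j .$$

By the discrete Gronwall inequality, the $a_k$ are bounded uniformly in $x$. Thus for $j\ge1$,

$$\|e_j\|_{(n_j)}\le Cn_j^{-\gamma}2^{-j\alpha/2},\qquad |\langle e_j,v\rangle|\le Cn_0^{\alpha/2}n_j^{-\gamma}.$$

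We define $V(x)=\sum_{j\ge0}\langle e_j,v\rangle$. By Lemma 7 and (A5), $\langle e_0,v\rangle=v(x)+O(n_0^{\alpha/2-\gamma})$. This gives the bound on $V-v$.

We return to (21), this time using (19). The last term of (21) and the tail $j>k$ of the series defining $V$ contribute at most $C2^{-k(\alpha/2+\gamma)}$. Hence

$$\|f_n-V(x)H_n\|_{(n)}\le C\sum_{j=0}^k2^{-(k-j)(\alpha+\sigma)/2}\,2^{-j(\alpha/2+\gamma)}\le C\,2^{-k(\alpha/2+\gamma)},$$

which is (17). For $n<2n_0$, the $L^1$ estimate follows from $\|f_n\|_1\le C$ and $|V(x)|\le C(1+|x|)^\alpha$. QED

We set $V=0$ outside $K$, and we construct $V^*$ in the same way from the reversed weights. Since $\int H_n=\kappa'n^{-\alpha/2}$, Lemma 8 gives (6). For $x\in K$ we have

$$\sum_yp_{n+1}(x,y)=\sum_a\phi(a)\sum_yp_n(x+a,y).$$

Multiplying by $n^{\alpha/2}$ and letting $n$ tend to infinity, we get $PV=V$ in $K$. Likewise $P^*V^*=V^*$.

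To prove (5) we may assume $n\ge3$. We write $n=i+j+k$ with three integers differing by at most one. Then $p_n(x,y)=\langle fp_j,g\rangle$, where $f=p_i(x,\cdot)$ and $g=p_k(\cdot,y)$. As in Lemma 3 of [C.M.SM.], the uniform bound on the middle kernel gives, for any two integrable functions,

$$|\langle fp_j,g\rangle|\le Cn^{-d/2}\|f\|_1\|g\|_1 .$$

By Lemma 7, the same holds for $p_j-q_j$ with an extra factor $n^{-\gamma}$. We replace successively $f$ by $V(x)H_i$, then $g$ by $V^*(y)H_k$, and then $p_j$ by $q_j$. Let $X=(1+|x|)/\sqrt n$ and $Y=(1+|y|)/\sqrt n$, which are at most one. By Lemma 8 the total error is at most

$$Cn^{-d/2}X^\alpha Y^\alpha\big(X^\delta+Y^\delta+n^{-\delta/2}\big).$$

By (A5) we have $\langle H_iq_j,H_k\rangle=\kappa n^{-\alpha-d/2}$, and (5) follows.

Finally let $W$ be as in the last assertion of the Theorem. For fixed $x\in K\cap\mathbf Z^d$, (17) gives

$$W(x)=\langle p_n(x,\cdot),W\rangle=V(x)\langle H_n,W\rangle+O(n^{-\delta/2}).$$

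Choosing a point where $V\ne0$, we see that $\langle H_n,W\rangle$ converges. Hence $W$ is a multiple of $V$, and Theorem 3 is proved. QED

**Appendix: estimates for Brownian motion.**

We keep the notation of section III. The following facts are of a classical nature, and we include proofs valid under (E).

**Lemma A.** *There is $\beta\in(0,1]$ such that the following holds.*

*(A1) For all $\ell\ge0$, $t>0$ and $x,y\in\mathbf R^d$, we have $q_t^\ell(x,y)\le Ct^{-d/2}\big((\rho(x)+\ell)/\sqrt t\big)^\beta$.*

*(A2) For $t\ge1$, we have $|q_t(x,y)-q_t([x],y)|\le Ct^{-d/2-\beta/4}$.*

*(A3) In any cube of side $R$, the points within distance $r$ of $\partial K$ occupy a fraction at most $C(r/R)^\beta$ of the volume.*

*(A4) For all $z$ and $t>0$, we have $\|q_t(z,\cdot)-v(z)H_t\|_{(t)}\le C(|z|/\sqrt t)^{\alpha+\sigma}$.*

*(A5) We have $H_tq_s=H_{t+s}$, $vq_s=v$ and $\langle H_t,H_s\rangle=\kappa(t+s)^{-\alpha-d/2}$.*

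**Proof.** For (A1) we may assume that $x\in K_\ell$ and that $r_0=\rho(x)+\ell\le\sqrt t$. Choose $z\in\partial K$ with $|x-z|\le r_0$. By (E), for $r\ge2r_0/c_0$ the ball $B(z,r)$ contains a ball of radius $c_0r/2$ disjoint from $K_\ell$. From any point of $\bar B(z,r)$, Brownian motion hits this ball before leaving $B(z,2r)$ with probability bounded below. Iterating over dyadic radii, the probability of leaving $B(z,R)$ before leaving $K_\ell$ is at most $C(r_0/R)^{2\beta}$ for some $\beta\in(0,1]$. The probability of staying in $B(z,R)$ up to time $t/2$ is at most $CR^2/t$. With $R^2=r_0\sqrt t$, the probability of surviving up to time $t/2$ is thus at most $C(r_0/\sqrt t)^\beta$. The semigroup property gives (A1).

If $\rho(x)\le t^{1/4}$ or if $t$ is bounded, (A2) follows from (A1) and the Gaussian bound. Otherwise it follows from the interior gradient estimate in $B(x,t^{1/4})$.

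By (E), every ball contains a ball of comparable radius which does not meet $\partial K$. Hence there is an integer $L$ such that, when any cube is divided into $L^d$ equal cubes, one of them is farther from $\partial K$ than its own side. After $j$ subdivisions we see that the points within distance $RL^{-j}$ of $\partial K$ occupy a fraction at most $(1-L^{-d})^j$. This gives (A3), after decreasing $\beta$.

In (A4) we can take $t=1$ by scaling. For $|z|\ge1$ the Gaussian bound is enough. For $|z|\le1$ we use the expansion (see [B.S.])

$$q_1(z,y)=\frac{e^{-(|z|^2+|y|^2)/2}}{\sqrt{\det A}\,(|z||y|)^{d/2-1}}\sum_{j\ge1}I_{\nu_j}(|z||y|)\,m_j(z/|z|)\,m_j(y/|y|),\qquad z,y\in K .$$

The heat kernel of $\Sigma$ is dominated by that of the sphere. This gives $\|m_j\|_\infty^2\le C\nu_j^{d-1}$ and $\nu_j\ge cj^{1/(d-1)}$. The power series of the Bessel function shows that

$$1\le\Gamma(\nu+1)(s/2)^{-\nu}I_\nu(s)\le\min(e^s,\,1+s^2e^s).$$

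The term $j=1$ therefore differs from $v(z)H_1(y)$ by at most $C|z|^{\alpha+2}e^{2|y|-|y|^2/2}$. Using $(1+|y|)^\nu\le\Gamma(\nu+1)e^{1+|y|}$, the other terms add up to at most

$$C|z|^{\alpha+\sigma}e^{2|y|-|y|^2/2}\sum_{j\ge2}2^{-\nu_j}\nu_j^{d-1}.$$

This series converges, and (A4) follows.

For (A5), we divide the identity $q_t(z,\cdot)q_s=q_{t+s}(z,\cdot)$ by $v(z)$ and let $z$ tend to zero along a ray of $K$. By (A4) we get $H_tq_s=H_{t+s}$. Multiplying by $t^{\alpha+d/2}$ and letting $t$ tend to infinity gives $vq_s=v$. The last identity is a Gaussian integral in polar coordinates. QED
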